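# A velocity threshold for resonant wavepackets in an atomtronic SQUID

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak link shaken along a ring condensate excites wavepackets resonantly at half-integer multiples of the orbital frequency of sound. This effect has been attributed to the reflection of phonons by a high barrier. We derive the resonance condition from the nonlinear Gross-Pitaevskii equation for a thin tunnel barrier in a long ring. The half-integer resonances occur whenever the peak speed of the barrier exceeds its Josephson critical velocity, however small its reflectivity for weak phonons. The energy then grows as the square of the number of orbits, whereas at every other frequency it grows at most linearly. For a link that is transparent to phonons the threshold is sharp, and for an opaque link it disappears. The proof rests on an exact inequality that bounds the time-averaged current through the link by the pressure of the gas, even in the presence of phase slips and solitons.

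## I. Introduction

A ring-shaped Bose-Einstein condensate interrupted by a movable barrier is the atomic counterpart of the rf-SQUID [1,2]. Wang *et al.* [3] probed such a device by oscillating the barrier at a frequency $q\nu$, where $\nu$ is the orbital frequency of sound. When they modulated its position, the resonances moved from integer to half-integer $q$ as the barrier was raised. They explained this with an optical analogy: a strongly depleted region reflects phonons and so turns the ring into a box. That argument is qualitative, and the strength of the drive plays no part in it.

Several pieces of the problem are well understood. Long-wavelength phonons pass almost perfectly through even a high barrier [4–6]. A steadily moving barrier has a critical velocity [7,8]. Junctions coupled to phonons have been described by Luttinger-liquid models [9,10] and by simulations [11–13]. More recent work treats the Shapiro steps of a shaken barrier numerically [14,15]; the ring calculation of Ref. [15] deliberately stops before the emitted sound returns to the barrier. The Josephson modes of rotating rings have been found in the small-amplitude regime [16]. The acoustic limit of the Gross-Pitaevskii equation (GPE) has been justified rigorously when there is no barrier and the density does not vanish [17]. None of these works gives the resonance condition when sound returns repeatedly to a link that is undergoing phase slips.

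Here we obtain that condition from the GPE, without linearizing the link or assuming a circuit model for it. We prove that half-integer resonances need no linear reflectivity, locate their threshold, and bound the absorbed energy at every drive frequency.

Sec. II explains the mechanism, and Sec. III states the result. In Sec. IV we bound the current through the link and derive the sound field. Sec. V treats the response on and off resonance, and Sec. VI shows that the threshold is sharp. Sec. VII gives estimates for the experiment of Ref. [3].

## II. A simple model of a weak link with limited current

This section is heuristic, and the proofs do not use it.

Measure time $s$ in orbital periods and velocities in units of the critical velocity $U_c$. A barrier with velocity $u(s)$ launches a compression on one side and a rarefaction on the other, each with velocity amplitude $a(s)$. One period later each wave arrives at the opposite face of the barrier. The fluid velocity there must equal the barrier velocity plus the current $I$ through the link:

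$$a(s)+a(s-1)=u(s)+I(s). \tag{1}$$

For a weak drive the link is an inductance. Let $\beta$ be the ratio of this inductance to that of the ring. The usual linear theory [4–6,9] gives the reflection probability and the resonant frequencies as

$$\mathcal R=\frac{(\pi q\beta)^2}{1+(\pi q\beta)^2},\qquad \tan\pi q=-\pi q\beta . \tag{2}$$

Linear resonances therefore lie near half-integers only if $\pi q\beta\gg1$.

Now suppose only that $|I|\le1$. At half-integer $q$ the drive changes sign after each orbit, so its contributions to Eq. (1) add up. The link can cancel at most one unit per orbit. Wherever $|u|>1$, the wave must therefore grow, whatever the value of $\beta$. An oscillator with dry friction has a similar threshold [18].

The difficulty is to justify $|I|\le1$. The critical velocity is defined by stationary flows, and a strongly driven link is far from stationary.

## III. Parameters and resonance conditions

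We set $\hbar$, the atomic mass, the bulk density and the sound speed $c$ equal to one. The ring has circumference $L$, so $\nu=1/L$. In the frame of the barrier the GPE is

$$i\psi_t=-\tfrac12\psi_{xx}+iU(t)\psi_x+(|\psi|^2-1)\psi+\lambda\delta(x)\psi . \tag{3}$$

For $\lambda\gg1$, the stationary critical velocity [7] and the inductance ratio are

$$U_c=\frac1{2\lambda},\qquad \beta=\frac{2\lambda}{L}=\frac1{LU_c}.$$

We take these formulas as definitions. The drive is

$$U=U_c\,u(s),\qquad u(s)=u_0\sin 2\pi qs,\qquad s=t/L .$$

Write $\rho=|\psi|^2$. The condensate starts in the positive minimizer $f$ of

$$E[\psi]=\tfrac12\int\big[|\psi_x|^2+(\rho-1)^2\big]dx+\lambda\rho(0).$$

The absorbed energy and its scaled value are

$$e=E[\psi]-E[f],\qquad \mathcal E(s)=\frac{e}{LU_c^2}.$$

**Theorem.** *Fix $q>0$, $u_0>0$ and an integer number of orbits $k\ge1$. Let $\lambda\to\infty$ and $L\to\infty$, with no restriction on $\beta$ unless one is stated.*

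*(a) If $q$ is a half-integer, then*

$$G(u_0)\,k^2-o(1)\le\mathcal E(k)\le u_0^2k^2+o(1).$$

*Here $G=0$ for $u_0\le1$, while for $u_0>1$*

$$G(u_0)=\frac2\pi\Big[(u_0^2+2)\arccos\frac1{u_0}-3\sqrt{u_0^2-1}\Big]>0 .$$

*(b) If $q$ is not a half-integer, then*

$$\sqrt{\mathcal E(k)}\le\frac{\sqrt2\,u_0}{|\cos\pi q|}+\Big[2u_0|\tan\pi q|\Big(k+\frac{u_0}{4\pi q}\Big)\Big]^{1/2}+o(1).$$

*(c) If $\beta\to\infty$ and $q$ is a half-integer, then $\mathcal E(k)\to u_0^2k^2$.*

*(d) If $\beta\to0$ and $u_0<1$, then for every $q$, uniformly for $0\le s\le k$,*

$$e/U_c\to1-\sqrt{1-u(s)^2}.$$

*In particular, $\mathcal E(k)=O(\beta)\to0$.*

Call a drive *resonant* if the limiting energy grows as $k^2$. By (a) and (b), a supercritical drive is resonant exactly at half-integer $q$, for every $\beta$. The linear resonances of Eq. (2) at other frequencies cannot sustain this growth.

Part (c) recovers the reflecting barrier of Ref. [3], which has no threshold. In the opposite limit $\mathcal R\to0$, and the optical argument predicts no half-integer resonances. Parts (a) and (d) show that they are absent for $u_0<1$ but present for $u_0>1$. Moreover, $G(u_0)/u_0^2\to1$ for large $u_0$, so a strongly driven transparent link pumps energy as efficiently as a hard wall.

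## IV. Gross-Pitaevskii description of the link and the sound field

### A. Ground state and conservation laws

We use either $0<x<L$ or $|x|<L/2$ as the coordinate. Let

$$j=\mathrm{Im}\,\bar\psi\psi_x,\qquad J=j-U\rho,\qquad P=\int j\,dx,\qquad N=\int\rho\,dx,$$

and set $\eta=\rho-f^2$ and $D=f\,(\psi/f)_x$. Integration by parts, using the stationary equation for $f$, gives the splitting of Lassoued and Mironescu [19],

$$e=\tfrac12\int\big(|D|^2+\eta^2\big)dx . \tag{4}$$

It follows that $f$ is unique and hence even.

Truncation shows that $f\le1$, so $N\le L$. The trial function $\tanh|x|$ gives $E[f]\le4/3$. On $(0,L)$ we have $f''=2(f^2-1)f$, so $f$ is concave there, and

$$f'^2=(1-f^2)^2-\big(1-f(L/2)^2\big)^2\le1 .$$

Since $f$ increases on $(0,L/2)$, the energy bound forces $f\ge1/2$ for $|x|\ge3$. Concavity and $f'(0^+)=\lambda f(0)$ then show that $f$ lies between two fixed positive multiples of $\min(|x|+1/\lambda,1)$.

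Equation (3) has a global $H^1$ solution by the standard one-dimensional theory [20]. Differentiating it in time gives a Gronwall bound on $\|\psi_t\|_2$. Thus $\psi$ stays in $H^2(0,L)$, with $\psi_x(0^+)-\psi_x(0^-)=2\lambda\psi(0)$, which justifies the integrations by parts below.

The conservation laws are

$$\rho_t+J_x=0, \tag{5}$$

$$j_t+\big(|\psi_x|^2+\tfrac12\rho^2-\tfrac14\rho_{xx}-Uj\big)_x=0\qquad(x\ne0), \tag{6}$$

$$\frac{d}{dt}(E-UP)=-\dot UP . \tag{7}$$

### B. The pressure limits the current

We use the multiplier method of Morawetz [21], with weights chosen to give the sharp constant. For $|x|\le L/2$ define

$$S=1+2\lambda|x|+2\lambda^2x^2,\qquad m=\mathrm{sgn}(x)\,(1-S^{-1}),\qquad \chi=\mathrm{sgn}(x)\,(1-S^{-2}).$$

The weight $\chi'/2$ is positive, has nearly unit integral, and is concentrated within a distance of order $1/\lambda$ from the barrier. We also need the periodic functions

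$$\tilde m=m-\frac{2x}{L}\,m(L/2),\qquad \tilde\chi=\chi-\frac{2x}{L}\,\chi(L/2),$$

both of which have modulus at most one.

**Lemma 1.** *For any $\lambda>0$, $L$ and smooth $U(t)$, every solution with the above regularity and $N\le L$ satisfies*

$$\frac12\int\chi'|J|\,dx\le U_c\Big[1+\frac{8E}{L}+4U^2+L|\dot U|+\frac d{dt}\int\tilde mJ\,dx\Big]. \tag{8}$$

The leading term is the bulk pressure, $1/2$, divided by $\lambda$. The solution need not be close to a stationary state.

*Proof.* Let $\psi_U=\psi_x-iU\psi$, so that $\bar\psi\psi_U=\rho_x/2+iJ$. For $x\neq0$, Eqs. (5) and (6) give

$$J_t+\big(|\psi_U|^2+\tfrac12\rho^2-\tfrac14\rho_{xx}\big)_x=-\dot U\rho .$$

Multiply by $\tilde m$ and integrate. Since $\tilde m(0)=0$ and $\rho_x$ jumps by $4\lambda\rho(0)$,

$$\frac d{dt}\int\tilde mJ+\dot U\int\tilde m\rho=\int\Big[\tilde m'\big(|\psi_U|^2+\tfrac12\rho^2\big)+\tfrac14m''\rho_x\Big]+\lambda\tilde m'(0)\rho(0). \tag{9}$$

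For $x>0$ and either sign $\sigma=\pm1$, we have the pointwise identity

$$m'|\psi_U|^2+\tfrac14m''\rho_x-\sigma\lambda\chi'J=m'\Big|\psi_U-\frac{S'/2+i\sigma\lambda}{S}\,\psi\Big|^2+\lambda^2\Big(\frac{\rho}{S^2}\Big)_x . \tag{10}$$

To check it, expand the square and use

$$m'=\frac{S'}{S^2},\qquad \chi'=\frac{2m'}{S},\qquad \frac{S'^2}{4}+\lambda^2=2\lambda^2S,\qquad \frac{m''}4+\frac{m'S'}{2S}=\frac{\lambda^2}{S^2}.$$

At each point choose $\sigma$ so that $\sigma J=|J|$. The integral of the right side of Eq. (10) over $(0,L/2)$ is at least $-\lambda^2\rho(0)$. Reflection gives the same bound for $x<0$. Since $m'(0)=2\lambda$,

$$\int\big[m'|\psi_U|^2+\tfrac14m''\rho_x\big]+\lambda m'(0)\rho(0)\ge\lambda\int\chi'|J| . \tag{11}$$

In Eq. (9) we may drop the nonnegative term $\frac12\int m'\rho^2$. The difference $m'-\tilde m'$ is a constant between $0$ and $2/L$, and it multiplies

$$\int\big(|\psi_U|^2+\tfrac12\rho^2\big)+\lambda\rho(0)\le4E+2U^2L+\frac L2 .$$

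Here we used $|\psi_U|^2\le2|\psi_x|^2+2U^2\rho$ and $\rho^2=(\rho-1)^2+2\rho-1$. Finally, $|\int\tilde m\rho|\le L$. Division by $2\lambda$ gives Eq. (8). ∎

### C. The sound field

Put $X=x/L\in(0,1)$ and define

$$r=\frac{\eta}{U_c},\qquad v=\frac{j}{U_c\sqrt\rho},\qquad \mathcal P=\frac{P}{LU_c}=\int_0^1\sqrt\rho\,v\,dX ,$$

with $v=0$ where $\rho=0$.

**Lemma 2.** *Every sequence with $\lambda,L\to\infty$ has a subsequence along which, for each $s\in[0,k]$,*

$$r\to a(s-X)-a(s-1+X),\qquad v\to a(s-X)+a(s-1+X)$$

*weakly in $L^2(0,1)$. The function $a\in L^2(-1,k)$ vanishes for negative arguments and obeys Eq. (1) with $|I|\le1$ almost everywhere. The energy converges to*

$$\mathcal E_\infty(s)=2\int_0^su(\tau)\,[a(\tau)-a(\tau-1)]\,d\tau\ \ge\ 2\int_{s-1}^sa^2d\tau . \tag{12}$$

*Proof.* We first bound the energy. Since $j=\mathrm{Im}\,\bar\psi D$, Eq. (4) gives

$$\int_0^1(r^2+v^2)\,dX\le2\mathcal E,\qquad|\mathcal P|\le\sqrt{2\mathcal E}. \tag{13}$$

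Equation (7) reads

$$\mathcal E(s)=u\mathcal P-\int_0^su'\mathcal P\,d\tau . \tag{14}$$

Hence $\max\mathcal E\le2(u_0+\int_0^k|u'|)^2$. It follows that $e=O(LU_c^2)$ and $E=o(L)$. Uniformly in $s$, we then have $\rho\to1$ in $L^2(0,1)$ and $\sqrt\rho\,v-v\to0$ in $L^1(0,1)$.

Next we identify the limit away from the barrier. Let $h(X)$ be smooth with compact support in $(0,1)$. We claim that, uniformly in $s$,

$$\frac d{ds}\int hr\,dX=\int h'v\,dX+o(1),\qquad \frac d{ds}\int h\sqrt\rho\,v\,dX=\int h'r\,dX+o(1). \tag{15}$$

The first relation follows directly from Eq. (5).

For the second, subtract from the flux in Eq. (6) its constant value in the state $f$ at rest. For large $L$ we have $f\ge1/2$ on the support of $h$. There, $\psi_x=D+f'\psi/f$ gives

$$\big||\psi_x|^2-f'^2\big|\le|D|^2+2|f'||D|(1+2|\eta|)+4f'^2|\eta| .$$

In addition,

$$\tfrac12(\rho^2-f^4)=\eta+(f^2-1)\eta+\tfrac12\eta^2 .$$

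The norms $\|f'\|_2$ and $\|f^2-1\|_2$ are bounded. The flux difference is therefore $\eta-\eta_{xx}/4$ plus a remainder whose $L^1(dx)$ norm is $O(\sqrt e+e+|U|\sqrt{Le})$. After division by $LU_c$, this remainder is $O(L^{-1/2}+U_c)$. The term $\eta_{xx}$ contributes $O(L^{-2})$ after two integrations by parts. This proves Eq. (15).

By Eqs. (13) and (15) and the Arzelà-Ascoli theorem, a subsequence of $(r,v)$ converges weakly in $L^2$, uniformly in $s$. The limit solves $r_s+v_X=v_s+r_X=0$ with zero initial data. Thus

$$v+r=2a(s-X),\qquad v-r=2b(s-1+X),$$

where $a$ and $b$ vanish for negative arguments. Number conservation gives $\int_{s-1}^s(a-b)=0$ for all $s$, so $a=b$.

In particular, $\mathcal P\to2\int_{s-1}^sa$. The equality in Eq. (12) now follows from Eq. (14). The inequality follows from Eq. (13) and the weak lower semicontinuity of the norm.

It remains to treat the link. Define $I_\lambda=(2U_c)^{-1}\int\chi'J\,dx$. Testing Eq. (5) with $\tilde\chi$ gives

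$$I_\lambda=\frac12\frac d{ds}\int\tilde\chi\,r\,dX+\chi(L/2)\Big(\mathcal P-\frac{uN}L\Big).$$

Since $\tilde\chi\to1-2X$ in $L^2(0,1)$, the right side converges as a distribution in $s$ to

$$\frac d{ds}\int_{s-1}^s[1-2(s-\tau)]\,a(\tau)\,d\tau+2\int_{s-1}^sa\,d\tau-u=a(s)+a(s-1)-u(s).$$

Call this limit $I$. We have $L|\dot U|=O(U_c)$ and $|\int\tilde mJ|\le\sqrt{2LE}+|U|L=o(L)$. Lemma 1 therefore bounds $|I_\lambda|$ by $1+o(1)$ plus the $s$-derivative of a function that tends uniformly to zero. Testing against nonnegative smooth functions gives $|I|\le1$. ∎

The inequality in Eq. (12) allows energy to escape into short-wavelength excitations. We will not need to follow them.

## V. Driving on and off resonance

It suffices to prove (a)–(c) for every limit supplied by Lemma 2.

*Proof of (a).* At half-integer $q$ we have $u(s-1)=-u(s)$. Iterating Eq. (1) for $k-1<s<k$ gives

$$a(s)=k\,u(s)+\sum_{l=0}^{k-1}(-1)^lI(s-l). \tag{16}$$

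Hence $|a|\ge k(|u|-1)_+$, where the subscript denotes the positive part. A growing wavepacket is thus launched during each interval in which the barrier is supercritical. For $u_0>1$, Eq. (12) gives

$$\mathcal E_\infty(k)\ge\frac{4k^2}{\pi}\int_0^{\arccos(1/u_0)}(u_0\cos\theta-1)^2d\theta=G(u_0)\,k^2 .$$

For the upper bound, let $c_l=\int_{l-1}^lua\,ds$. Equation (12) implies

$$\mathcal E_\infty(l)-\mathcal E_\infty(l-1)=2(c_l+c_{l-1}),\qquad|c_l|\le\tfrac12u_0\sqrt{\mathcal E_\infty(l)} .$$

Thus $\sqrt{\mathcal E_\infty}$ increases by at most $u_0$ per orbit. ∎

*Proof of (b).* Define

$$a_0(s)=\frac{u_0\sin(2\pi qs+\pi q)}{2\cos\pi q},\qquad d_0(s)=u_0\tan\pi q\,\cos2\pi qs .$$

Then $a_0(s)+a_0(s-1)=u$ and $a_0(s)-a_0(s-1)=d_0$. Together with Eq. (1), these relations give

$$u\,[a(s)-a(s-1)]+(u+I)\,d_0=2\big[(aa_0)(s)-(aa_0)(s-1)\big].$$

Integrating and using Eq. (12), we obtain

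$$\mathcal E_\infty(k)=4\int_{k-1}^kaa_0-2\int_0^k(u+I)\,d_0\le\frac{\sqrt2\,u_0}{|\cos\pi q|}\sqrt{\mathcal E_\infty(k)}+2u_0|\tan\pi q|\Big(k+\frac{u_0}{4\pi q}\Big).$$

This quadratic inequality for $\sqrt{\mathcal E_\infty(k)}$ implies (b). ∎

*Proof of (c).* Let $w=\psi/f$. Number conservation forces $|w|=1$ somewhere on the ring. The bounds on $f$ give $\int f^{-2}=O(\lambda+L)$, so

$$\int|w_x|\,dx\le\Big(2e\int f^{-2}\Big)^{1/2}=O(\beta^{-1/2}).$$

Thus $\rho\le2f^2\le2(|x|+1/\lambda)^2$ for large $\beta$. This gives $\int\chi'^2\rho=O(\lambda^{-1})$ and $\int\chi'\rho=O(\lambda^{-2})$. Since $|J|\le\sqrt\rho\,|D|+|U|\rho$, we find $I_\lambda=O(\beta^{-1/2}+\lambda^{-2})$.

Hence $I=0$, and Eq. (16) gives $a=ku$ on the last orbit. By Eq. (12), $\mathcal E_\infty(k)\ge u_0^2k^2$, which matches the upper bound in (a). ∎

Parts (a) and (b) also hold in two more general settings.

*Channels of finite cross section.* Consider smooth solutions in a straight, periodic two- or three-dimensional channel with a planar barrier, no transverse potential, and periodic or Neumann side boundaries. Average every integral, and the fields $r$ and $v$, over the cross section. Transverse fluxes drop out of Eqs. (5) and (6), and transverse gradients add a nonnegative term to Eq. (4). The proofs of the lemmas are otherwise unchanged. In particular, they allow vortices.

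*Barriers of finite width.* For a rectangular barrier of height $V_0$ and width $\ell\le1$, replace $\tilde m$ and $\tilde\chi$ by the averages of their translates to $x=\pm\ell/2$. The barrier term in Eq. (9) becomes

$$\tfrac12V_0\,\tilde m(\ell)\,[\rho(\ell/2)+\rho(-\ell/2)].$$

It compensates the boundary terms from Eq. (10) if $V_0\tilde m(\ell)\ge2\lambda^2$. The ground state has $E[f]\le4/3+\ell/2$, and the bounds $f\ge1/2$ and $|f'|\le1$ hold for $|x|\ge4$, which is all that Lemma 2 needs. Thus (a) and (b) hold for any choice of $\lambda\to\infty$ that satisfies this condition. In this setting, exceeding $1/(2\lambda)$ is sufficient for resonance, but need not be necessary.

## VI. Absence of resonance below the critical velocity

We now prove (d) by showing that the phase across the link follows a minimum of its Josephson energy. Throughout this section, $\beta\to0$ and $u_0<1$. We work on an initial time interval on which $e\le2U_c$, and remove this restriction at the end. All estimates are uniform on that interval.

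### A. The phase across the link

Let $g$ be the nonnegative minimizer of $E$ among functions that vanish at the barrier. The arguments of Sec. IV A apply to it. They show that $g$ is comparable to $\min(|x|,1)$ and that $g'(0^+)\to1$.

Fix a smooth even cutoff $0\le\zeta\le1$, supported in $|x|<4$ and equal to one near zero. Write

$$z=\psi(0),\qquad\varphi=\psi-z\zeta,\qquad e_0=E[\varphi]-E[g]\ge0 .$$

Since $E$ is bounded, $E[\psi]=E[\varphi]+\lambda|z|^2+O(|z|)$. Also $E[f]\le E[g]$. Therefore $2U_c\ge e_0+\lambda|z|^2-C|z|$, which shows that both $z$ and $e_0$ are $O(U_c)$. Set $\epsilon=\sqrt{e_0}+U_c$, so that $\epsilon^2\le2e_0+o(U_c)$.

With $w=\varphi/g$, the analogue of Eq. (4) is

$$2e_0=\int\big[g^2|w_x|^2+g^4(|w|^2-1)^2\big]dx .$$

It gives $|w|=1+O(\epsilon)$ uniformly for $|x|\ge3$. Closer to the barrier we use Hardy's inequality,

$$\int_0^4|w-w(4)|^2dx\le4\int_0^4x^2|w_x|^2dx=O(e_0),$$

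and its mirror image. These estimates yield complex numbers $\alpha_\pm$ of unit modulus such that

$$\|\psi-\alpha_+g\|_{H^1(0,4)}+\|\psi-\alpha_-g\|_{H^1(-4,0)}=O(\epsilon). \tag{17}$$

Let $A_\pm=\int_{\pm x>0}\zeta g\psi\,dx$. By Eq. (17), $|A_\pm|$ is bounded away from zero, and we may take $\alpha_\pm=A_\pm/|A_\pm|$. Define the phase difference $\gamma$ continuously by $e^{i\gamma}=\alpha_+\bar\alpha_-$ and $\gamma(0)=0$.

### B. Energy, momentum and current

The equation for $g$ gives

$$\int_0^4\big[\zeta'g'+2(g^2-1)g\zeta\big]dx=-g'(0^+)=-1+o(1). \tag{18}$$

Expanding the energy in $z$ and using Eqs. (17) and (18), we find

$$E[\psi]=E[g]+e_0+\lambda|z|^2-\mathrm{Re}\,\bar z(\alpha_++\alpha_-)+o(U_c).$$

The two terms containing $z$ sum to at least $-U_c(1+\cos\gamma)$. The trial function $g+2U_c\zeta$ gives $E[f]\le E[g]-2U_c+o(U_c)$. Hence

$$e\ge e_0+U_c(1-\cos\gamma)-o(U_c). \tag{19}$$

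On $[4,L-4]$, the function $\psi$ does not vanish, and its phase $\theta$ satisfies $\|\theta_x\|_2=O(\epsilon)$. Since $\|\rho-1\|_2$ is bounded, this interval contributes $\theta(L-4)-\theta(4)+O(\epsilon)$ to $P$. The rest of the ring contributes $O(\epsilon)$, by Eq. (17). Thus $P+\gamma$ is within $O(\epsilon)$ of a multiple of $2\pi$. By continuity in time,

$$P=-\gamma+o(1). \tag{20}$$

To find the current, test Eq. (3) against $\zeta g$ on $(0,4)$:

$$i\dot A_+=-\tfrac12g'(0^+)z+\int_0^4\Big[\tfrac12\zeta'(g\psi_x-g'\psi)+\zeta g(\rho-g^2)\psi+iU\zeta g\psi_x\Big]dx .$$

Every term is $O(\epsilon)$, so $\dot\alpha_+=O(\epsilon)$.

Now multiply by $\bar\alpha_+$ and take the imaginary part. Up to errors of order $\epsilon^2$, the three terms in the integral become $\frac12\int\zeta'j$, zero, and $-\frac12U\int\zeta'\rho$. The local average current $\bar J=-\int_0^4\zeta'J\,dx$ therefore obeys

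$$\bar J=-\mathrm{Im}(\bar\alpha_+z)-2\frac{d|A_+|}{dt}+O(e_0)+o(U_c).$$

To eliminate $z$, test Eq. (3) against $\zeta$ across the barrier. With $B=\int\zeta\psi\,dx$, Eqs. (17) and (18) give

$$i\dot B=\lambda z-\tfrac12(\alpha_++\alpha_-)+o(1).$$

Using $\dot\alpha_+=o(1)$, we obtain the Josephson relation in the form

$$\bar J=U_c\sin\gamma+\dot F+O(e_0)+o(U_c), \tag{21}$$

where $F=-2|A_+|-2U_c\,\mathrm{Re}(\bar\alpha_+B)$ is bounded.

### C. Stability under the drive

Choose $\gamma_1$ with $\arcsin u_0<\gamma_1<\pi/2$. Restrict further to the maximal initial subinterval of $[0,k]$ on which both $e\le2U_c$ and $|\gamma|\le\gamma_1$.

On $(0,L)$ let $h=\zeta\mathbf 1_{(0,4)}-1+x/L$, which vanishes at both ends. Equation (5) gives

$$\frac d{dt}\int h\eta\,dx=-\bar J+\frac{P-UN}{L}=-\bar J-U+o(U_c),$$

because $P$ is bounded and $1/L=\beta U_c$. Also $|\int h\eta|\le\sqrt{2Le}=O(\beta^{-1/2})$. Combining these facts with Eq. (21),

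$$\sin\gamma+u=\frac{d\Phi}{ds}+O(e_0/U_c)+o(1),\qquad\Phi=-\beta\Big(F+\int h\eta\,dx\Big)=O(\sqrt\beta). \tag{22}$$

On $|\gamma|\le\gamma_1$, the function $W(\gamma)=1-\cos\gamma+u\gamma$ is uniformly convex, with its minimum at $\gamma_*=-\arcsin u$. Define

$$H=\frac e{U_c}-uP-W(\gamma_*),\qquad Y=\frac{e_0}{U_c}+(\gamma-\gamma_*)^2 .$$

Equations (19) and (20) give $Y\le CH+o(1)$. We have $H(0)=0$, and Eqs. (7) and (20) give

$$\frac{dH}{ds}=-u'(P+\gamma_*)=u'(\gamma-\gamma_*)+o(1).$$

By Taylor's theorem and Eq. (22),

$$\gamma-\gamma_*=\frac{\sin\gamma+u}{\cos\gamma_*}+O(Y)=\frac1{\cos\gamma_*}\frac{d\Phi}{ds}+O(Y)+o(1).$$

Since $u_0<1$, the function $u'/\cos\gamma_*$ is smooth. The term containing $\Phi$ thus contributes $o(1)$ to $H$ after an integration by parts, and

$$|H(s)|\le C\int_0^sY\,d\tau+o(1).$$

Gronwall's inequality now gives $Y=o(1)$ and $H=o(1)$. Consequently,

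$$\gamma=\gamma_*+o(1),\qquad e/U_c=1-\cos\gamma_*+o(1).$$

Both quantities stay strictly inside the bounds that define the interval. By continuity, the interval is all of $[0,k]$. This proves (d). ∎

## VII. Estimates for the sodium experiment

The experiment of Ref. [3] used a broad barrier, lower than the chemical potential $\mu$, in a three-dimensional trap. It lies outside the hypotheses of the theorem. The following local-density estimates only indicate which mechanism is more plausible there.

For harmonic transverse confinement, the line density is $n\propto(\mu-V)^2$. For a Gaussian barrier of height $V_0$ and $1/e^2$ half-width $w_L$,

$$\beta\simeq\frac1L\int\Big(\frac{n_{\rm bulk}}{n}-1\Big)dx=\sqrt{\frac\pi2}\,\frac{w_L}{L}\sum_{l\ge1}\frac{l+1}{\sqrt l}\Big(\frac{V_0}\mu\Big)^l .$$

The simulations of Ref. [3] used $w_L=5\,\mu$m and $L=141\,\mu$m. At $V_0=0.6\mu$ these values give $\beta\approx0.15$. Equation (2) then places the lowest linear resonance near $q=0.9$, with a reflection probability of only about 5% at $q=1/2$. On this estimate, linear reflection is too weak to explain the observed line at $q=1/2$.

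The hydraulic criterion [7,22] requires the flow to be sonic at the top of the barrier. For this equation of state it gives the critical Mach number $\mathcal M$ through

$$1+\frac{\mathcal M^2}4-\frac{V_0}\mu=\frac54\,\mathcal M^{2/5}.$$

For the measured heights $V_0/\mu=0.15$, $0.30$ and $0.60$, we obtain $\mathcal M\approx0.44$, $0.25$ and $0.06$.

Reference [3] specifies its drive by a product of frequency and angular amplitude equal to 60 rad/s. If this is the peak angular velocity, then $\nu=37.9$ Hz gives a peak speed of $0.25c$. The threshold falls at $V_0\approx0.3\mu$, where the crossover was reported. This agreement depends on our reading of the quoted number: an additional factor of $2\pi$ would make the barrier supersonic.

The two mechanisms can be distinguished directly. At fixed $V_0=0.6\mu$, a resonance due to linear reflection would stay at $q=1/2$ as the drive is weakened. One due to the limited current should disappear at a peak speed of roughly $0.06c$.

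## VIII. Summary

We have derived the resonance condition for a position-modulated tunnel link from the nonlinear GPE. The pressure of the condensate limits the current that the link can pass. A barrier that outruns this limit pumps wavepackets resonantly at half-integer multiples of the orbital frequency, and at no other frequency, whatever its linear reflectivity. For a transparent link, the Josephson critical velocity is the exact threshold.

The limit is taken at a fixed number of orbits, so the theorem does not describe the eventual saturation of the resonance by shock formation or atom loss. It also leaves open the exact growth coefficient in (a), the subcritical half-integer response at finite $\beta$, and the sharp threshold for broad barriers. Amplitude modulation of a symmetric barrier drives no current through its center, so the mechanism found here does not apply to it.
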